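\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gZ}{{\mathfrak Z}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}
\newtheorem*{Gue}{Theorem (Guerzhoy)}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Traces of singular moduli and $p$-adic periods]{Limits of traces of singular moduli and $p$-adic periods of newforms}
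\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guerzhoy proved that Zagier's generating functions for traces of singular moduli converge $p$-adically, under iteration of the $U$-operator, to holomorphic modular forms of weight $3/2$. The cuspidal part of the limit was left undetermined. We evaluate it for every odd prime and every twist. Its coordinate at a newform is the square root of a normalized central $L$-value, times an elementary Hecke factor, divided by a $p$-adic period, and this period is transcendental. For $p=11$ the answer is a value of a hypergeometric series. More generally, for every weight two newform of level exactly divisible by $p$ we obtain $p$-adic limits of traces which are zero when a twisted central value vanishes and transcendental otherwise.
\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

The letters $D\ge1$ and $d\ge0$ denote integers such that $D$ and $-d$ are congruent to $0$ or $1$ modulo $4$. For a prime $p$ we fix an embedding of $\Qb\subset\C$ into $\C_p$. ``Algebraic'' and ``transcendental'' always mean over $\Q$.

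Zagier \cite{Zagier} showed that the twisted traces of singular moduli are the coefficients $B(D,d)\in\Z$ of the weakly holomorphic forms
\[
g_D=q^{-D}+\sum_{d\ge0}B(D,d)q^d
\]
of weight $3/2$ in the Kohnen plus space on $\Gamma_0(4)$. We write $B(d)=B(1,d)$, and $H(d)$ is the Hurwitz--Kronecker class number.

We begin with the elliptic curve $E=X_0(11)$. The cuspidal plus space of weight $3/2$ and level $44$ is spanned by a form
\[
G=\sum_{d>0}c(d)q^d=2q^3-2q^4-2q^{11}-2q^{12}+\cdots.
\]
Let $-d$ be fundamental with $\leg{-d}{11}=-1$. Guerzhoy \cite[Theorem 1]{Guerzhoy} proved that $L(E^{-d},1)=0$ exactly when $B(11^{2n}d)$ tends $11$-adically to $-\frac{24}5H(d)$. In his proof the discrepancy appears as $\lambda c(d)$, where $\lambda\in\Q_{11}$ is an unknown constant which is checked numerically to be non-zero. Our first result evaluates this constant.

\begin{thm} \label{thm_11}
Let $-d$ be fundamental with $\leg{-d}{11}=-1$. Then, in $\Q_{11}$,
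\[
\lim_{n\to\infty}B(11^{2n}d)=-\frac{24}{5}H(d)+
\frac{496^{1/4}}{5\cdot{}_2F_1\!\left(\frac1{12},\frac5{12};1;-\frac{27\cdot11^5}{124^3}\right)}\;c(d),
\]
where $496^{1/4}\equiv1\pmod{11}$. The limit is transcendental unless $L(E^{-d},1)=0$.

Moreover, for any single $n\ge1$ with $11^n>3H(d)$,
\[
L(E^{-d},1)=0\quad\text{if and only if}\quad 5B(11^{2n}d)+24H(d)\equiv0\pmod{11^n}.
\]
\end{thm}

Limits of this kind were first understood in the cases when they are rational. If $p$ splits in $\Q(\sqrt{-d})$, then $B(p^{2n}d)\to0$ by the congruences of Edixhoven \cite{Edixhoven} and Jenkins \cite{Jenkins}, which extend those of Ahlgren and Ono \cite{AO}. For non-split $p\le7$, Bruinier and Ono \cite{BO1} obtained $p$-adic class number formulas. These results were brought together in \cite{Guerzhoy} as follows.

Let $p\ge3$ and $U=U_p$. Write $D=\Delta m^2$, where $\Delta\ge1$ is a fundamental discriminant ($\Delta=1$ is allowed). Put $\kappa=\leg{\Delta}{p}$, and let $\delta=1$ if $\Delta=1$ and $\delta=0$ otherwise. We assume $p\nmid D$. Nothing is lost by this, since the limit below is zero if $p\mid\Delta$ and is multiplied by $\kappa$ when $D$ is replaced by $p^2D$ \cite[Proposition 2]{Guerzhoy}. Let $S$ be the plus subspace of $S_{3/2}(\Gamma_0(4p))$, with scalars taken in $\C_p$, and let
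\[
\tilde\cH=\frac{p-1}{12}+\sum_{d>0}\left(\Bigl(1-\leg{-d}{p}\Bigr)H(d)-pH(d/p^2)\right)q^d
\]
be the Eisenstein series in the plus space of level $4p$.

\begin{Gue}[{\cite[Theorem 2]{Guerzhoy}}]
The $p$-adic limit $\tilde g_D=\lim_n\kappa^ng_D|U^{2n}$ exists, and $\tilde g_D+\frac{24\delta}{p-1}\tilde\cH\in S$.
\end{Gue}

This determines $\tilde g_D$ when the relevant eigenspace of $U^2$ in $S$ is zero. In the other cases it does not say which cusp form occurs, or whether that cusp form vanishes. To answer these questions we need two pieces of notation.

Let $f=\sum a_f(n)q^n$ run over the newforms in $S_2(\Gamma_0(p))$. By Kohnen \cite{Kohnen1}, $S$ has a basis of forms $G_f=\sum c_f(d)q^d$ with real algebraic coefficients such that $G_f|T_{\ell^2}=a_f(\ell)G_f$ for primes $\ell\nmid2p$ and $G_f|U^2=a_f(p)G_f$. By \cite[Corollary 1]{Kohnen2} there is a constant $C_f>0$ such that
\begin{equation} \label{eq_kohnen}
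c_f(d)^2=C_f\sqrt d\,L(f\otimes\chi_{-d},1)\quad\text{for fundamental $-d$ with }\leg{-d}{p}=-a_f(p).
\end{equation}

The second piece is a $p$-adic period, which we define in greater generality. Let $p$ be any prime, let $p\nmid N$, and let $f$ be a newform in $S_2(\Gamma_0(Np))$. Put $(f,f)=\int_{X_0(Np)}|f|^2\,dx\,dy$. Let $\cS$ be the set of supersingular points of $X_0(N)$ in characteristic $p$, and let $w_e=\frac12\#\mathrm{Aut}(e)$ for $e\in\cS$. By the theorem of Eichler and Jacquet--Langlands, there is a real algebraic function $\varphi_f$ on $\cS$, unique up to sign, which has the same eigenvalues as $f$ under the $T_\ell$ with $\ell\nmid Np$ and satisfies $\sum_e\varphi_f(e)^2/w_e=1$. The points of $X_0(Np)(\C_p)$ above $e$ form an annulus. We write $\res_e$ for the residue of a differential on this annulus, oriented as in \eqref{eq_residue} below, and put
\[
\Pi_f=\sum_{e\in\cS}\varphi_f(e)\,\res_e\Bigl(f\,\frac{dq}{q}\Bigr)\in\C_p .
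\]

\begin{thm} \label{thm_general}
Let $p\ge3$ be a prime. The number $1$ and the periods $\Pi_f$ of the newforms of level $p$ are linearly independent over $\Qb$. For every $D=\Delta m^2$ prime to $p$,
\[
\tilde g_D=-\frac{24\delta}{p-1}\,\tilde\cH+\sum_f\frac{\alpha_f(\Delta)\,\tau_f(D)}{\Pi_f}\,G_f .
\]
Here
\[
\tau_f(D)=\frac1m\sum_{k\mid m}\mu(k)\leg{\Delta}{k}a_f(m/k),
\]
and $\alpha_f(\Delta)$ is the real algebraic number given by \eqref{eq_alpha} below, which satisfies
\[
\alpha_f(\Delta)^2=\frac{L(f\otimes\chi_\Delta,1)}{2\pi^2(f,f)\,C_f\sqrt\Delta}.
\]
In particular, the coordinate of $\tilde g_\Delta$ at $G_f$ is zero if $L(f\otimes\chi_\Delta,1)=0$ and transcendental otherwise.
\end{thm}

Thus $\tilde g_\Delta$ is governed by the central values of a real quadratic twist, while its individual coefficients also involve the imaginary twists.

\begin{cor}
Let $p\ge3$, and let $\Delta$ and $-d$ be fundamental with $\leg{-\Delta d}{p}=-1$. Let $r$ be the number of newforms of level $p$ with $L(f\otimes\chi_\Delta,1)L(f\otimes\chi_{-d},1)\ne0$. For $p\nmid m$ put
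\[
\rho_m=\lim_{n\to\infty}\kappa^nB(\Delta m^2,p^{2n}d)+\frac{48\delta}{p-1}H(d).
\]
\begin{itemize}
\item[\normalfont(i)] If $r=0$, then all $\rho_m$ vanish. If $r>0$, then $\rho_m$ is transcendental for some $m\le(p+1)/6$.
\item[\normalfont(ii)] If $r=1$, then $\rho_1$ is transcendental. If $r=2$, then $\rho_1\ne0$.
\item[\normalfont(iii)] The series $\tilde g_1$ has a transcendental coefficient for every odd prime other than $3,5,7,13$.
\end{itemize}
\end{cor}

It is remarked in \cite{Guerzhoy} that congruences like those for $X_0(11)$ can be obtained for other elliptic curves with multiplicative reduction at $p$. To turn such congruences into a vanishing criterion, one has to know that the analogue of $\lambda$ is not zero. The next theorem gives the criterion for every newform of level exactly divisible by $p$, including $p=2$, and for ring class characters of any order.

We normalize Hecke operators on modular functions so that $F|T_n$ is the sum of the values of $F$ at the quotients by all subgroups of order $n$. Let $\cO$ be an imaginary quadratic order of discriminant $-d$ such that
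\begin{equation} \label{eq_heegner}
\leg{-d}{p}=-1\quad\text{and}\quad\leg{-d}{\ell}=1\ \text{ for all primes }\ell\mid N .
\end{equation}
Put $w=\frac12\#\cO^\times$ and choose an ideal $\mathfrak n$ with $\cO/\mathfrak n\simeq\Z/N\Z$. For $\ga\in\Pic(\cO)$ let $z_\ga=(\C/\ga,\mathfrak n^{-1}\ga/\ga)$ be the corresponding Heegner point on $X_0(N)$. For a primitive character $\chi$ of $\Pic(\cO)$ let $L(f,\chi,s)$ be the Rankin--Selberg $L$-function, with centre $s=1$.

\begin{thm} \label{thm_level}
Let $p$ be any prime, let $p\nmid N$, and let $f$ be a newform in $S_2(\Gamma_0(Np))$. Then $\Pi_f$ is transcendental. There is a modular function $\Psi_f$ on $X_0(N)$, holomorphic away from $\infty$ and with Fourier coefficients in the Hecke field of $f$, with the following property. For all $\cO$ and $\chi$ as above, the $p$-adic limit
\[
\Lambda(\chi)=\lim_{n\to\infty}\frac{a_f(p)^n}{w}\sum_{\ga\in\Pic(\cO)}\chi(\ga)\,(\Psi_f|T_{p^n})(z_\ga)
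\]
exists, the number $\Pi_f\Lambda(\chi)$ is algebraic, and its complex absolute value is given by
\[
|\Pi_f\Lambda(\chi)|^2=\frac{\sqrt d\,L(f,\chi,1)}{8\pi^2(f,f)} .
\]
Hence $\Lambda(\chi)$ is zero if $L(f,\chi,1)=0$ and transcendental otherwise.
\end{thm}

\begin{rem}
We expect that one can always take $m=1$ in part (i) of the Corollary, but we have not proved this. It would follow from the linear independence over $\Qb$ of $1$ and the \emph{reciprocals} $1/\Pi_f$. That is a non-linear statement about the periods, and our transcendence argument gives only the cases in part (ii).
\end{rem}

The proofs rest on the fact that $F|T_{p^{2n}}$ tends to a constant on each supersingular disc. The residue theorem expresses these constants through the periods $\Pi_f$. Modulo $p$, the relation between weight two forms and supersingular $j$-invariants is the one behind the method of graphs of Mestre and Oesterl\'e \cite{Mestre}. The $p$-adic properties of the values of $j|T_n$ were studied by Bruinier, Kohnen and Ono \cite{BKO}, and iterates of $U$ on forms with a supersingular pole are the subject of \cite{BGKMR}. The $L$-values enter through the formula of Gross \cite{Gross} and Waldspurger \cite{Waldspurger}. For elliptic curves, the transcendence statement we need is a theorem of Bertrand \cite{Bertrand}. For higher-dimensional factors of the Jacobian we include a proof by standard methods.

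Section \ref{sec_limits} treats the limits at supersingular points, and Section \ref{sec_trans} the transcendence of the periods. The theorems are proved in Section \ref{sec_proofs}. We use Guerzhoy's theorem for the modularity of $\tilde g_D$; Theorem \ref{thm_level} does not depend on it.

\section{Limits of modular functions at supersingular points} \label{sec_limits}

In this section $p$ is any prime, $p\nmid N$, and $|p|=1/p$. Let $\cR$ be the ring of functions on $X_0(N)$ over $\Qb$ which are regular away from $\infty$. It is spanned by functions with integral $q$-expansions and is stable under $T_n$ for $(n,N)=1$. For $F\in\cR$ write $F_n=F|T_{p^n}$, and let $V$ be the operator $q\mapsto q^p$. Then
\begin{equation} \label{eq_Fn}
F_n=\sum_{i=0}^np^i\,F|U^iV^{n-i},\qquad F_{n+1}=F_n|T_p-pF_{n-1}.
\end{equation}

The curve $X_0(N)$ is smooth over $\Z_p$, with geometrically irreducible special fibre, and $q$ is a parameter along the section $\infty$. We write $\bar z$ for the reduction of a point $z\in X_0(N)(\C_p)$. The points reducing to $e\in\cS$ form an open unit disc $\cD_e$. Frobenius acts on $\cS$ as an involution $e\mapsto e'$.

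\begin{prop} \label{prop_limit}
For every $F\in\cR$ there is a function $\tilde F:\cS\to\C_p$ such that
\[
F_{2n}\to\tilde F(e)\quad\text{and}\quad F_{2n+1}\to\tilde F(e')
\]
uniformly on each closed subdisc of $\cD_e$. The map $F\mapsto\tilde F$ is linear and commutes with $T_\ell$ for primes $\ell\nmid Np$.
\end{prop}

\begin{proof}
We may assume that $F$ has an integral $q$-expansion. By \eqref{eq_Fn}, the $q$-expansion of $dF_n$ is divisible by $p^n$. The differential $p^{-n}dF_n$ therefore has no pole along the special fibre. It is consequently regular on the smooth model outside the section $\infty$.

Choose a coordinate $t$ on $\cD_e$ coming from that model, and write
\[
F_n=x_n(e)+\sum_{k\ge1}b_kt^k .
\]
We have just shown that $|kb_k|\le p^{-n}$, so $|b_k|\le kp^{-n}$. Hence, for each $s<1$,
\begin{equation} \label{eq_const}
\sup_{|t|\le s}|F_n-x_n(e)|=O(p^{-n}).
\end{equation}

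An isogeny of degree $p$ from a curve with supersingular reduction reduces to Frobenius. So $T_p$ sends the centre of $\cD_e$ to $p+1$ points of $\cD_{e'}$. Evaluating the recursion \eqref{eq_Fn} at the centre and using \eqref{eq_const}, we find
\[
\bigl|x_{n+1}(e)-(p+1)x_n(e')+px_{n-1}(e)\bigr|=O(p^{-n}).
\]
In terms of $y_n(e)=x_n(e)-x_{n-1}(e')$ this reads $|y_{n+1}(e)-py_n(e')|=O(p^{-n})$. By induction and the ultrametric inequality, $|y_n(e)|=O(p^{-n})$. Thus $x_{2n}(e)$ and $x_{2n+1}(e')$ converge to a common limit $\tilde F(e)$, and \eqref{eq_const} gives the uniform convergence. The last assertion holds because $T_\ell$ commutes with $T_{p^n}$ and with reduction.
\end{proof}

By \cite[VI.6.9]{DR}, the special fibre of $X_0(Np)$ consists of two copies of that of $X_0(N)$, crossing at the supersingular points. Let $X^\infty\subset X_0(Np)(\C_p)$ be the set of points which reduce to the component through $\infty$. It is a wide open space whose ends are the supersingular annuli. The forgetful map to $X_0(N)$ sends the annulus above $e$ into $\cD_e$. It is an isomorphism on the chosen component, so $\infty$ is the only point of $X^\infty$ above $\infty$. We orient the annuli so that the residue theorem \cite[Section 4]{Coleman} takes the form
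\begin{equation} \label{eq_residue}
\sum_{e\in\cS}\res_e\eta=\res_\infty\eta
\end{equation}
for meromorphic differentials $\eta$ which are regular on $X^\infty\setminus\{\infty\}$.

Let $f$ be a newform of level $Np$, and recall that $a_f(p)=\pm1$. Denote by $\CT$ the constant term of a Laurent series, and put
\[
f^*=\sum_{i\ge0}\bigl(pa_f(p)\bigr)^if|V^i,\qquad \{F,f\}=\CT(Ff^*)\in\Qb .
\]
For $N=1$, let $J_m=q^{-m}+O(q)$, $m\ge1$, be the usual polynomials in $j$. Then
\begin{equation} \label{eq_Jm}
\{J_m,f\}=a_f(m)\quad\text{for }p\nmid m .
\end{equation}

On functions on $\cS$, the $T_\ell$ act by commuting rational matrices which are self-adjoint for the weights $1/w_e$. By strong multiplicity one, there is a polynomial $t_f$ in the $T_\ell$ with $\ell\nmid2Np$, with coefficients in the Hecke field of $f$, which acts as the projector onto the line spanned by $\varphi_f$. We fix such a polynomial.

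\begin{prop} \label{prop_period}
\mbox{}
\begin{itemize}
\item[\normalfont(i)] There is $F\in\cR$ with rational coefficients such that $\{F,f\}\ne0$.
\item[\normalfont(ii)] We have $\Pi_f\ne0$. For every $F\in\cR$ and every $z$ with supersingular reduction,
\[
\lim_{n\to\infty}a_f(p)^n\,(F|t_f|T_{p^n})(z)=\frac{\{F,f\}}{\Pi_f}\,\varphi_f(\bar z).
\]
\end{itemize}
\end{prop}

\begin{proof}
Suppose that (i) fails. Then $h\mapsto\CT(hf^*)$ defines a functional on
\[
\Qb((q))\big/\bigl(\cR+\Qb[[q]]\bigr)=H^1(X_0(N),\cO_{X_0(N)}).
\]
By Serre duality, $f^*\in S_2(\Gamma_0(N))$. But then $f=f^*-pa_f(p)f^*|V$ is an oldform, which is absurd.

We turn to (ii). The operators $U$ and $V$ are adjoint to each other for the pairing given by the constant term of the product. So \eqref{eq_Fn} and $f|U=a_f(p)f$ give
\[
\CT(F_nf)=\CT\Bigl(F\cdot\sum_{i=0}^np^i\,f|U^{n-i}V^i\Bigr)=a_f(p)^n\{F,f\}
\]
for all large $n$. Apply \eqref{eq_residue} to $\eta=F_nf\,dq/q$. Each $\res_e$ can be computed on a fixed closed subannulus, where it is continuous for the supremum norm. This subannulus maps into a closed subdisc of $\cD_e$. Letting $n\to\infty$ through even and through odd values, we obtain from Proposition \ref{prop_limit}
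\begin{equation} \label{eq_recip}
\begin{aligned}
\sum_e\tilde F(e)\res_e\Bigl(f\frac{dq}q\Bigr)&=\{F,f\},\\
\sum_e\tilde F(e')\res_e\Bigl(f\frac{dq}q\Bigr)&=a_f(p)\{F,f\}.
\end{aligned}
\end{equation}

The same adjointness at a prime $\ell\nmid Np$ gives $\{F|T_\ell,f\}=a_f(\ell)\{F,f\}$. Hence $\{F|t_f,f\}=\{F,f\}$. By Proposition \ref{prop_limit}, the limit function of $F|t_f$ is $\Omega\varphi_f$ for some $\Omega\in\C_p$. The first identity in \eqref{eq_recip}, applied to $F|t_f$, becomes
\[
\Omega\,\Pi_f=\{F,f\}.
\]
Taking $F$ as in (i), we see that $\Pi_f\ne0$.

Frobenius commutes with the $T_\ell$, so it multiplies $\varphi_f$ by a scalar. The second identity in \eqref{eq_recip}, again with $F$ as in (i), shows that this scalar is $a_f(p)$. The formula in (ii) now follows from Proposition \ref{prop_limit}.
\end{proof}

\section{Transcendence of the periods $\Pi_f$} \label{sec_trans}

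We first recall why residues on annuli are periods of the Jacobian. Let $\iota:X_0(Np)\to J_0(Np)$ be the Abel--Jacobi map based at $\infty$. The coordinate on $\Gm$ is denoted by $t$.

\begin{prop} \label{prop_loop}
For each $e\in\cS$ there is a rigid analytic homomorphism $\gamma_e:\Gm\to J_0(Np)$ over $\C_p$ such that $\gamma_e^*\omega=\res_e(\iota^*\omega)\,dt/t$ for every invariant differential $\omega$.
\end{prop}

\begin{proof}
By Raynaud's uniformization \cite[Section 1]{BL}, the universal covering of the analytic space $J_0(Np)$ is a group $\tilde A$ which is an extension of an abelian variety $A_0$ with good reduction by a torus $\Gm^k$. An annulus is simply connected, so the restriction of $\iota$ to it lifts to $\tilde A$.

Restrict the lift to a circle in the annulus. The special fibre of a formal model of the circle is connected and has rational components, while the reduction of $A_0$ contains no rational curve. So the image of the circle in $A_0$ lies in one residue class $A_0^+$, which is an open polydisc.

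Above $A_0^+$ the torsor $\tilde A$ is isomorphic to $\Gm^k\times A_0^+$. There $\omega=\sum c_i\,dt_i/t_i+\beta$, where the sum is the restriction of $\omega$ to the torus and $\beta$ is a closed, hence exact, form on $A_0^+$. Let $n_i\in\Z$ be the residue of $dt_i/t_i$ on the circle. Then $\res_e(\iota^*\omega)=\sum c_in_i$, and the cocharacter $t\mapsto(t^{n_i})_i$ gives the required homomorphism.
\end{proof}

The next statement is a $p$-adic counterpart of W\"ustholz's theorem on periods \cite{Wustholz}. For a Tate curve it is Bertrand's theorem \cite{Bertrand}. The proof adapts the periodic case of Baker's method \cite{PW}, written with Laurent's interpolation determinants \cite{Laurent}.

\begin{prop} \label{prop_trans}
Let $A$ be an abelian variety and $\omega$ an invariant differential on $A$, both defined over $\Qb$. Let $\gamma:\Gm\to A$ be a rigid analytic homomorphism over $\C_p$, and write $\gamma^*\omega=c\,dt/t$. If $c$ is algebraic, then $\gamma$ factors through an abelian subvariety on which $\omega$ vanishes. In particular, $c=0$.
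\end{prop}

\begin{proof}
Divide $A$ by the largest abelian subvariety on which $\omega$ vanishes. We may then assume that $\omega$ vanishes on no non-zero abelian subvariety. We suppose that $\gamma$ is non-trivial and derive a contradiction.

If $c=0$, put $\cG=A$ and $\psi=\gamma$. Otherwise put $\cG=\Gm\times A$ and $\psi(t)=(t,\gamma(t))$. Let $n=\dim\cG$, and let $W\subset\Lie\cG$ be the kernel of $\omega-c\,dt/t$. This hyperplane is defined over a number field. It contains the non-zero tangent vector of $\psi$, so $n\ge2$. A connected algebraic subgroup of $\Gm\times A$ either contains $\Gm$ or lies in $A$. Hence
\begin{equation} \label{eq_nosub}
\Lie\cG'\not\subset W\quad\text{for every connected algebraic subgroup }\cG'\ne0\text{ of }\cG .
\end{equation}
Below, $C_1,C_2,\dots$ are positive constants which depend only on these data and on the choice of coordinates.

\emph{Growth of $\psi$.} Embed $A$ in a projective space by a symmetric line bundle, so that duplication is given by quartic forms $Q_i$ without common zero on $A$. We may assume that the coordinate $X_0$ does not vanish at the origin. Every divisor on the analytic space $\Gm$ is the divisor of a Weierstrass product. So $\gamma=(\theta_0:\theta_1:\cdots)$, where the $\theta_i$ are everywhere convergent Laurent series without common zero.

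The units on $\Gm$ are monomials, and $\gamma(t^2)=2\gamma(t)$. Therefore $\theta_i(t^2)=at^bQ_i(\theta(t))$ with $a$ and $b$ independent of $i$. Let $h(x)$ be the logarithm of the largest Gauss norm of the $\theta_i$ at radius $e^x$. Then $h(2x)\le4h(x)+C_1(1+|x|)$. Iterating from $|x|\le1$, we get
\begin{equation} \label{eq_growth}
h(x)\le C_2(1+x^2).
\end{equation}
If $c\ne0$, we embed $\cG$ by the Segre map, which adds the coordinates $t\theta_i(t)$. In both cases we now write $\theta(t)$ for the vector of coordinates of $\psi$. The bound \eqref{eq_growth} remains valid.

\emph{A non-zero determinant.} We use the following case of Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Philippon}. Suppose that a form of degree $M$, not identically zero on $\cG$, vanishes at the origin to order greater than $T$ along $W$. Then there is a connected algebraic subgroup $\cG'\ne\cG$ with
\[
T^{\dim W/(W\cap\Lie\cG')}\,M^{\dim\cG'}\le C_3M^n .
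\]
If $\cG'=0$, this says that $T^{n-1}\le C_3M^n$. If $\cG'\ne0$, the exponent of $T$ is $n-\dim\cG'$ by \eqref{eq_nosub}, and so $T=O(M)$. Both alternatives fail if $M$ is large and
\[
T=\lceil C_4M^{n/(n-1)}\rceil
\]
with a suitable $C_4$. We make this choice.

Let $P_1,\dots,P_R$ be a maximal family of monomials of degree $M$ which are linearly independent on $\cG$. Then $R\asymp M^n\asymp T^{n-1}$. Put $u_j=P_j/X_0^M$. Let $\partial_1,\dots,\partial_{n-1}$ be a basis of $W$ over a number field, viewed as invariant derivations. By the zero estimate, the matrix
\[
\bigl(\partial^\tau u_j(0)\bigr)_{|\tau|\le T,\ 1\le j\le R}
\]
has rank $R$. Let $\Xi$ be a non-zero minor of size $R$.

The $\partial_i$ preserve the coordinate ring of an affine neighbourhood of the origin on which the $X_i/X_0$ are regular. By Leibniz's rule, the entries of the matrix lie in a fixed number field, have a common denominator at most $C_5^T$, and have conjugates bounded by $(C_5T)^T$. The product formula gives
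\begin{equation} \label{eq_lower}
\log|\Xi|\ge-C_6RT\log T
\end{equation}
for the $p$-adic absolute value.

\emph{The upper bound.} Let $z=(z_1,\dots,z_{n-2})$ be coordinates on a complement to the tangent line of $\psi$ in $W\otimes\C_p$. (There is no $z$ if $n=2$.) Near $(t,z)=(1,0)$ consider the local homomorphism $(t,z)\mapsto\psi(t)+\exp z$. Under it, the $\partial_i$ correspond to constant linear combinations of $t\,\partial/\partial t$ and the $\partial/\partial z_k$.

Let $\xi(z)$ be the vector of coordinates of $\exp z$, with $\xi_0=1$. Choose bihomogeneous forms $Y=(Y_0,Y_1,\dots)$ which represent the addition of $\cG$ near $(0,0)$. Put
\[
\Phi_j(t,z)=P_j\bigl(Y(\theta(t),\xi(z))\bigr),\qquad y(t,z)=Y_0(\theta(t),\xi(z)).
\]
Then $u_j(\psi(t)+\exp z)=y^{-M}\Phi_j$ near $(1,0)$. Fix a small closed polydisc about $(1,0)$ on which $|t|=1$, $|z_k|\le1$, and $|y|$ is a non-zero constant.

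The function $\Phi_j$ is analytic for all $t\in\Gm$ and all $z$ in a fixed polydisc. Expand it as
\[
\Phi_j=\sum_{\nu\in\Z}\sum_\sigma a_j(\nu,\sigma)\,t^\nu z^\sigma .
\]
By \eqref{eq_growth} and Cauchy's inequality, for every real $x$,
\[
\log|a_j(\nu,\sigma)|\le C_7\bigl(M+Mx^2+|\sigma|\bigr)-\nu x .
\]
Taking $x=\nu/(2C_7M)$ gives
\begin{equation} \label{eq_decay}
\log|a_j(\nu,\sigma)|\le C_7(M+|\sigma|)-\frac{\nu^2}{4C_7M}.
\end{equation}

Differentiating term by term, we have for $|\tau|\le T$
\[
\partial^\tau u_j(0)=\sum_{\nu\in\Z}\sum_{|\sigma|\le T}b_\tau(\nu,\sigma)\,a_j(\nu,\sigma),\qquad
b_\tau(\nu,\sigma)=\partial^\tau\bigl(y^{-M}t^\nu z^\sigma\bigr)(1,0).
\]
Cauchy's inequality on the small polydisc gives $|b_\tau(\nu,\sigma)|\le C_8^T$, uniformly in $\nu$.

Now expand $\Xi$ by the Cauchy--Binet formula. Each term involves $R$ distinct pairs $(\nu,\sigma)$. There are at most $(T+1)^{n-2}$ values of $\sigma$, and $R\asymp T^{n-1}$. So at least half of these pairs have $|\nu|\ge C_9T$. By \eqref{eq_decay} and the ultrametric inequality,
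\[
\log|\Xi|\le C_{10}RT-C_{11}RT^2/M .
\]
Since $T/M\asymp T^{1/n}$, this contradicts \eqref{eq_lower} for large $M$.
\end{proof}

\begin{prop} \label{prop_indep}
For every newform $f$ of level $Np$ with $p\nmid N$, the period $\Pi_f$ is transcendental. For $N=1$, the number $1$ and the periods $\Pi_f$ are linearly independent over $\Qb$.
\end{prop}

\begin{proof}
Take $A=J_0(Np)^{\cS}$ and $\gamma=(\gamma_e)_{e\in\cS}$. Let $\omega_f$ be the invariant differential with $\iota^*\omega_f=f\,dq/q$, and put
\[
\eta_f=\sum_e\varphi_f(e)\,\mathrm{pr}_e^*\omega_f .
\]
This form is defined over $\Qb$, and $\gamma^*\eta_f=\Pi_f\,dt/t$ by Proposition \ref{prop_loop}. Since $\Pi_f\ne0$ by Proposition \ref{prop_period}, Proposition \ref{prop_trans} shows that $\Pi_f$ is transcendental.

Let $N=1$, and suppose that $\sum_f\beta_f\Pi_f$ is algebraic, where $\beta_f\in\Qb$. By Proposition \ref{prop_trans}, $\gamma$ factors through an abelian subvariety $A'$ on which $\sum\beta_f\eta_f$ vanishes. By Ribet \cite{Ribet}, $\mathrm{End}_{\Qb}(J_0(p))\otimes\Q$ is the rational Hecke algebra, which is commutative. As $A'$ is the image of an endomorphism of $A$, it is stable under the diagonal action of the Hecke operators. The $\eta_f$ are eigenvectors for this action, with distinct systems of eigenvalues. So each $\beta_f\eta_f$ vanishes on $A'$. Pulling back by $\gamma$ gives $\beta_f\Pi_f=0$, that is, $\beta_f=0$.
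\end{proof}

\section{Proofs of the Theorems} \label{sec_proofs}

We need the formula of Gross and Waldspurger in the explicit form of Cai, Shu and Tian \cite[Theorem 1.2]{CST}. By Deuring's correspondence, $\cS$ is the class set of an Eichler order of level $N$ in the quaternion algebra ramified at $p$ and $\infty$. Under \eqref{eq_heegner}, the reductions $\bar z_\ga$ are the classes of a $\Pic(\cO)$-orbit of optimal embeddings of $\cO$ (see \cite[Section 5]{BD}). With our normalization of $\varphi_f$, the formula states that for primitive $\chi$
\begin{equation} \label{eq_gross}
\Bigl|\frac1w\sum_{\ga\in\Pic(\cO)}\chi(\ga)\varphi_f(\bar z_\ga)\Bigr|^2=\frac{\sqrt d\,L(f,\chi,1)}{8\pi^2(f,f)} ,
\end{equation}
where the absolute value is the complex one.

\begin{proof}[Proof of Theorem \ref{thm_level}]
Choose $F$ as in Proposition \ref{prop_period}(i), and put $\Psi_f=\{F,f\}^{-1}F|t_f$. Its coefficients lie in the Hecke field of $f$. Since $p$ is inert, the points $z_\ga$ have supersingular reduction. Proposition \ref{prop_period}(ii) gives
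\[
\Lambda(\chi)=\frac1{\Pi_f}\cdot\frac1w\sum_\ga\chi(\ga)\varphi_f(\bar z_\ga).
\]
The theorem follows from \eqref{eq_gross} and Proposition \ref{prop_indep}.
\end{proof}

From now on $N=1$ and $p\ge3$. Fix $\Delta$ prime to $p$. Define a linear map $\gZ$ on the span of the $J_m$, $m\ge1$, by
\begin{equation} \label{eq_lift}
\gZ(J_m)=\sum_{k\mid m}\leg{\Delta}{m/k}k\,g_{\Delta k^2},
\end{equation}
and let $b(F,d)$ be the coefficient of $q^d$ in $\gZ(F)$. Zagier's trace formula (\cite[Theorems 5--7]{Zagier}; see also \cite[Section 8.1]{BO2}) states that for $d>0$
\begin{equation} \label{eq_trace}
b(F,d)=-\frac1{\sqrt\Delta}\sum_Q\frac{\chi_\Delta(Q)}{w_Q}\,F(z_Q).
\end{equation}
Here $Q$ runs over the classes of positive definite binary quadratic forms of discriminant $-\Delta d$, the point $z_Q$ is the root of $Q$, the number $w_Q$ is the order of its stabilizer in $\mathrm{PSL}_2(\Z)$, and $\chi_\Delta(Q)$ is the genus character. We use \eqref{eq_trace} only when $-d$ is fundamental and prime to $\Delta$.

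For an odd prime $\ell$, comparison of principal parts gives
\[
g_D|T_{\ell^2}=\ell g_{\ell^2D}+\leg D\ell g_D+g_{D/\ell^2},\qquad J_m|T_\ell=J_{m\ell}+\ell J_{m/\ell},
\]
where terms with non-integral index are omitted. Substituting in \eqref{eq_lift}, we get
\begin{equation} \label{eq_equiv}
\gZ(F|T_\ell)=\gZ(F)|T_{\ell^2}.
\end{equation}
For $\ell=p$ this means that
\[
b(F|T_p,d)=b(F,p^2d)+\leg{-d}pb(F,d)+p\,b(F,d/p^2).
\]
Together with the recursion \eqref{eq_Fn}, it yields by induction on $n\ge1$
\begin{equation} \label{eq_rec}
b(F,p^{2n}d)=b(F_n,d)-\leg{-d}p\,b(F_{n-1},d)\qquad(p\nmid d).
\end{equation}
This is a form of Jenkins's identity \cite{Jenkins}.

\begin{proof}[Proof of Theorem \ref{thm_general}]
The linear independence is Proposition \ref{prop_indep}. By Guerzhoy's theorem we can write
\[
\tilde g_D=-\frac{24\delta}{p-1}\tilde\cH+\sum_f\lambda_f(D)\,G_f,\qquad\lambda_f(D)\in\C_p .
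\]
Recall that for a fundamental discriminant $\Delta'$ prime to $p$, the root number of $f\otimes\chi_{\Delta'}$ is $a_f(p)\chi_{\Delta'}(-p)$.

Suppose first that $a_f(p)=-\kappa$. We have $\tilde g_D|U^2=\kappa\tilde g_D$ and $\tilde\cH|U^2=\tilde\cH$, so $\lambda_f(D)=0$. Also $L(f\otimes\chi_\Delta,1)=0$ by the sign of the functional equation. The assertions hold with $\alpha_f(\Delta)=0$.

Now let $a_f(p)=\kappa$, and put
\[
F^D=\frac1m\sum_{k\mid m}\mu(k)\leg\Delta kJ_{m/k},\qquad F=F^D|t_f .
\]
M\"obius inversion in \eqref{eq_lift} gives $\gZ(F^D)=g_D$, and \eqref{eq_Jm} gives $\{F^D,f\}=\tau_f(D)$.

The systems of eigenvalues on functions on $\cS$ are those of the newforms of level $p$, together with the system $(\ell+1)_\ell$. Replace each $T_\ell$ in $t_f$ by $T_{\ell^2}$. The resulting operator fixes $G_f$ and annihilates $\tilde\cH$ and all the other $G_{f'}$. It is $p$-adically continuous and commutes with $U^2$. Hence \eqref{eq_equiv} gives
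\[
\lambda_f(D)\,G_f=\lim_{n\to\infty}\kappa^n\gZ(F)|U^{2n}.
\]

Let $-d$ be fundamental and prime to $\Delta$, with $\leg{-d}p=-\kappa$. Then $p$ is inert in $\Q(\sqrt{-\Delta d})$, and we can put
\[
P_f(\Delta,d)=\sum_Q\frac{\chi_\Delta(Q)}{w_Q}\,\varphi_f(\bar z_Q).
\]
By \eqref{eq_rec},
\[
\kappa^nb(F,p^{2n}d)=\kappa^nb(F_n,d)+\kappa^{n-1}b(F_{n-1},d).
\]
By \eqref{eq_trace} and Proposition \ref{prop_period}(ii), both terms on the right have the same limit, and
\begin{equation} \label{eq_main}
\lambda_f(D)\,c_f(d)=-\frac{2}{\sqrt\Delta}\cdot\frac{\tau_f(D)}{\Pi_f}\,P_f(\Delta,d).
\end{equation}

For these $d$ the root number of $f\otimes\chi_{-d}$ is $+1$. By \cite[Theorem B]{FH}, among the quadratic twists with prescribed local behaviour at finitely many places and root number $+1$, some have non-zero central value. So by \eqref{eq_kohnen} we can choose $d$ as above, independently of $m$, with $c_f(d)\ne0$. Define
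\begin{equation} \label{eq_alpha}
\alpha_f(\Delta)=
\begin{cases}
-\dfrac{2P_f(\Delta,d)}{\sqrt\Delta\,c_f(d)}&\text{if }a_f(p)=\kappa,\\[2ex]
0&\text{if }a_f(p)=-\kappa .
\end{cases}
\end{equation}
Then \eqref{eq_main} says that $\lambda_f(D)=\alpha_f(\Delta)\tau_f(D)/\Pi_f$. The case $m=1$ shows that $\alpha_f(\Delta)$ does not depend on the choice of $d$.

Finally, apply \eqref{eq_gross} to the maximal order of discriminant $-\Delta d$ and its genus character $\chi_\Delta$. This gives
\[
P_f(\Delta,d)^2=\frac{\sqrt{\Delta d}\;L(f\otimes\chi_\Delta,1)\,L(f\otimes\chi_{-d},1)}{8\pi^2(f,f)} .
\]
Dividing by \eqref{eq_kohnen}, we obtain the stated value of $\alpha_f(\Delta)^2$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Put $v_f=\alpha_f(\Delta)c_f(d)/\Pi_f$. By Theorem \ref{thm_general},
\[
\rho_m=\sum_f\tau_f(\Delta m^2)\,v_f .
\]
If $\alpha_f(\Delta)\ne0$, then $a_f(p)=\kappa$, and \eqref{eq_kohnen} applies to $d$. So exactly $r$ of the $v_f$ are non-zero. By Proposition \ref{prop_indep}, each of these is transcendental, and so is the ratio of any two of them. This proves (ii) and the first claim in (i).

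A cusp form of weight two and level $p$ is determined by its coefficients of index $m\le(p+1)/6$. Hence the vectors $(a_f(m))_{m\le(p+1)/6}$ are linearly independent. The vectors $(\tau_f(\Delta m^2))_{m\le(p+1)/6}$ are obtained from them by an invertible triangular transformation, so they are independent too. Thus each $v_f$ is a $\Qb$-linear combination of the $\rho_m$ with $m\le(p+1)/6$. This completes the proof of (i).

Suppose that all coefficients of $\tilde g_1$ are algebraic. Then so are its coordinates, and Theorem \ref{thm_general} gives $L(f,1)=0$ for every $f$. All holomorphic differentials on $X_0(p)$ then have integral zero from $0$ to $i\infty$. By Abel's theorem the divisor $(0)-(\infty)$ is principal. So $X_0(p)$ has genus zero, that is, $p\in\{3,5,7,13\}$.
\end{proof}

It remains to make everything explicit for $p=11$.

\begin{proof}[Proof of Theorem \ref{thm_11}]
There is a single newform $f$, and $a_f(11)=1$. Take $G_f=G$ and $\lambda=\lambda_f(1)$. Then
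\begin{equation} \label{eq_11}
\lim_{n\to\infty}B(11^{2n}d)=-\tfrac{24}5H(d)+\lambda c(d).
\end{equation}
The set $\cS$ consists of $j=0$ and $j=1728$, with $w_e=3$ and $w_e=2$. As $\varphi_f$ is orthogonal to the constants, we may take $\varphi_f(0)=3/\sqrt5$ and $\varphi_f(1728)=-2/\sqrt5$. Then $P_f(1,3)=1/\sqrt5$ and $c(3)=2$. Using \eqref{eq_main} first for $d=3$ and then in general, we get
\begin{equation} \label{eq_cd}
\lambda=-\frac1{\sqrt5\,\Pi_f},\qquad \frac{c(d)}2=\sum_Q\frac{\sqrt5\,\varphi_f(\bar z_Q)}{w_Q}.
\end{equation}
In particular $\lambda$ is transcendental, and $c(d)/2$ is an integer of absolute value at most $3H(d)$. By \eqref{eq_kohnen}, $c(d)=0$ exactly when $L(E^{-d},1)=0$. This proves the transcendence assertion.

Next we control the convergence in \eqref{eq_11}. By \eqref{eq_lift} we have $b(J_{11^k},d)\equiv b(J_{11^{k-1}},d)\pmod{11^k}$. By \eqref{eq_rec} we have $B(11^{2n}d)=b(J_{11^n},d)+b(J_{11^{n-1}},d)$. So the limit in \eqref{eq_11} is congruent to $B(11^{2n}d)$ modulo $11^n$, and to $2B(d)$ modulo $11$. Since $B(3)=248$ and $H(3)=1/3$, it follows that $5\lambda\equiv1\pmod{11}$. Thus $11^n$ divides $5B(11^{2n}d)+24H(d)$ if and only if it divides $c(d)/2$. When $11^n>3H(d)$, this is equivalent to $c(d)=0$.

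Finally we compute $\lambda$. The curve $X_0(11)$ has the equation $y^2+y=x^3-x^2-10x-20$, with $f\,dq/q=\pm dx/(2y+1)$, $c_4=496$ and $j=-496^3/11^5$. Write it as a Tate curve $\C_{11}^\times/q_E^\Z$, and let $f\,dq/q=u\,dt/t$. The invariant $c_4$ attached to $dt/t$ is $E_4(q_E)$. Therefore $u^4=E_4(q_E)/496$.

Each supersingular annulus lifts injectively to $\Gm$, so the residue of $dt/t$ on it is $0$ or $\pm1$. The two residues add up to zero by \eqref{eq_residue}, and they do not both vanish because $\Pi_f\ne0$. Hence $\Pi_f=\pm\sqrt5\,u$, and \eqref{eq_cd} gives
\[
(5\lambda)^4=\frac{496}{E_4(q_E)} .
\]
The congruence $5\lambda\equiv1\pmod{11}$ selects the fourth root. The classical identity of power series $E_4^{1/4}={}_2F_1\bigl(\frac1{12},\frac5{12};1;1728/j\bigr)$, evaluated at $q_E$, now gives the formula in the theorem.
\end{proof}

\begin{rem}
Here is a check modulo $11^2$ for $d=3$. The limit is congruent to $2b(J_{11},3)=-\frac23J_{11}(e^{2\pi i/3})$. The number $J_{11}(e^{2\pi i/3})$ is the coefficient of $q^{11}$ in $E_6/E_4$, and it is congruent to $-18$. So the limit is congruent to $12$. On the other side, $496^{1/4}\equiv34$, and Theorem \ref{thm_11} gives $(-8+2\cdot34)/5=12$.
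\end{rem}

\end{document}
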